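\documentclass[aps,prd,amsmath,amssymb,eqsecnum,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\begin{document}

\title{Multicomponent Scalar Dark Matter from an Extended Gauge Sector without Mass Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $SU(2)\times SU(2)\times U(1)$ extension of the Standard Model with a non-linear sigma field and a $Z_2$-odd scalar bidoublet. The two neutral components of the bidoublet have been proposed as dark matter on the condition that their masses coincide. We remove this condition without changing the gauge group, the fields or the scalar potential. With the original couplings, a splitting of 2~MeV already makes the heavier component decay. After including one operator allowed by the original symmetries, we find a unique choice of couplings for which an exchange parity protects both components. They are then absolutely stable for any splitting smaller than the heavy gauge boson mass, and $Z'$-mediated scattering on nuclei is absent. We obtain both relic densities in closed form at leading order. Throughout an explicit region with scalar masses between 0.5 and 3.3~TeV, gauge interactions alone give the observed abundance, with a direct detection rate below the LUX-ZEPLIN limit.
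\end{abstract}
\maketitle

\section{Introduction}

The dark matter (DM) abundance is measured to be $\Omega_{\rm DM}h^2=0.120\pm0.001$~\cite{Planck}, and direct searches~\cite{LZ} strongly constrain the Higgs portal as a way of producing it. An extended gauge sector can supply other annihilation channels. Coleppa, Loho and Sarkar~\cite{CLS} pursued this idea by adding to the Standard Model (SM) a second $SU(2)$, a non-linear sigma field and a $Z_2$-odd bidoublet. The bidoublet contains two neutral scalars, a weak singlet $\phi_0$ and a triplet component $\phi_3$. One $Z_2$ protects only the lighter of them, as it does for the odd scalars of Ref.~\cite{DP}. The two-component scenario of Ref.~\cite{CLS} therefore assumes $m_{\phi_0}=m_{\phi_3}$, a relation that no symmetry enforces.

In this work we show that the same fields give two-component DM with no relation between the masses. We allow general gauge couplings and include the delocalisation operator known from Higgsless models~\cite{threesite}. In the resulting family, which contains the model of Ref.~\cite{CLS}, exactly one choice of couplings has a second parity. The allowed splitting then grows from below 2~MeV to several TeV. The parity also fixes the new gauge couplings, so that the relic abundance depends only on three masses when the scalar quartic couplings are small.

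Several ingredients are due to earlier work. Exchanging two gauge groups is the $T$-parity of Cheng and Low~\cite{ChengLow}, who also realised it non-linearly on fermions. Such a parity stabilises spin-one DM in the three-$SU(2)$ model of Ref.~\cite{Abe}; see also Ref.~\cite{Belyaev}. The kinematics of two dark parities is discussed in Ref.~\cite{double}. Singlet--triplet scalar DM has been studied with two independent multiplets and two imposed parities~\cite{FvdB,DRS}, where the conversion between the components depends on free scalar couplings. Here both scalars belong to one multiplet, and the conversion is a gauge process of known strength. The thermal history is an assisted freeze-out~\cite{BP}, for which Ref.~\cite{Kamada} estimates the lighter yield in two limits. We obtain a single formula covering both.

The rest of the paper is arranged as follows. Sec.~\ref{sec:model} defines the model and identifies the parity, and Sec.~\ref{sec:con} collects the constraints. Sec.~\ref{sec:dm} treats stability, the relic abundance and direct detection, and Sec.~\ref{sec:end} concludes. Perturbativity, the neutral-current couplings and the Boltzmann equations are worked out in Appendices~\ref{ap:per}, \ref{ap:coup} and \ref{ap:beq}.

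\section{The Model}
\label{sec:model}

The gauge group is $SU(2)_0\times SU(2)_1\times U(1)_2$, with couplings $g_0,g_1,g_2$. The Higgs field $\Phi_1$ and the left-handed fermions are doublets of $SU(2)_1$. The sigma field and the bidoublet transform as $\Sigma\to U_1\Sigma U_0^\dagger$ and $\Phi_2\to U_0\Phi_2U_1^\dagger$, and only $\Phi_2$ is odd under the imposed $Z_2$. With $A_i=g_iW_i^a\sigma^a/2$,
\begin{equation}
D_\mu\Sigma=\partial_\mu\Sigma-iA_{1\mu}\Sigma+i\Sigma A_{0\mu},\qquad
D_\mu\Phi_2=\partial_\mu\Phi_2-iA_{0\mu}\Phi_2+i\Phi_2A_{1\mu}.
\end{equation}
Their kinetic terms are $\frac{F^2}{4}{\rm Tr}|D_\mu\Sigma|^2+{\rm Tr}|D_\mu\Phi_2|^2$. The potential is that of Ref.~\cite{CLS},
\begin{align}
U={}&m_2^2\,{\rm Tr}\,\Phi_2^\dagger\Phi_2+\lambda_1\Big(\Phi_1^\dagger\Phi_1-\frac{v^2}{2}\Big)^2+\lambda_2\big({\rm Tr}\,\Phi_2^\dagger\Phi_2\big)^2
+\lambda_{12}\Big(\Phi_1^\dagger\Phi_1-\frac{v^2}{2}\Big){\rm Tr}\,\Phi_2^\dagger\Phi_2\nonumber\\
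&+\lambda_{23}F^2\,{\rm Tr}(\Sigma\Phi_2\Sigma\Phi_2)+\tilde\lambda_{23}F^2\big({\rm Tr}\,\Sigma\Phi_2\big)^2 .
\label{eq:pot}
\end{align}
We make one addition. In the kinetic term of each SM doublet $\psi$, including $\Phi_1$, we replace $D_\mu\psi$ by
\begin{equation}
\nabla_\mu\psi=D_\mu\psi-\epsilon\,(D_\mu\Sigma)\Sigma^\dagger\psi .
\label{eq:nabla}
\end{equation}
The new term is gauge covariant, even under $Z_2$, and of the same order in derivatives as the old one. The Yukawa couplings are unchanged. Writing $x=g_1/g_0$, the model of Ref.~\cite{CLS} is the case $\epsilon=0$, $x\ll1$.

In the unitary gauge $\Sigma=1$ we set $\Phi_2=\frac12(\phi_0+i\vec\phi\cdot\vec\sigma)$. We introduce the $SU(2)_L$ gauge field $W$ and the heavy triplet $V=(W'^\pm,Z')$ through
\begin{equation}
g_0W_0=g\,(W+V/x),\qquad g_1W_1=g\,(W-xV),\qquad g^{-2}=g_0^{-2}+g_1^{-2}.
\end{equation}
This is an orthogonal rotation, exact in $x$. Three combinations of couplings appear:
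\begin{equation}
g_A=\frac g2\Big(\frac1x+x\Big),\qquad g_B=\frac g2\Big(\frac1x-x\Big),\qquad g_J=g\Big[\frac{\epsilon}{x}-(1-\epsilon)x\Big].
\end{equation}
Before electroweak breaking $V$ has mass $M=g_AF$. The SM doublets couple to $(1-\epsilon)g_1W_1+\epsilon g_0W_0=gW+g_JV$. With ${\cal D}_\mu\vec\phi=\partial_\mu\vec\phi+g\vec W_\mu\times\vec\phi$, the bidoublet kinetic term is
\begin{equation}
\frac12\big(\partial_\mu\phi_0+g_A\vec V_\mu\cdot\vec\phi\big)^2+\frac12\big({\cal D}_\mu\vec\phi+g_B\vec V_\mu\times\vec\phi-g_A\phi_0\vec V_\mu\big)^2 .
\label{eq:kin}
\end{equation}
The interactions linear in $V$ are therefore
\begin{equation}
{\cal L}\supset\vec V^\mu\cdot\big(g_A\vec K_\mu+g_B\,\vec\phi\times{\cal D}_\mu\vec\phi+g_J\vec J_\mu\big),\qquad
\vec K_\mu=\vec\phi\,\partial_\mu\phi_0-\phi_0{\cal D}_\mu\vec\phi ,
\label{eq:lin}
\end{equation}
where $\vec J_\mu$ is the SM weak isospin current. The potential depends on the bidoublet only through $\phi_0^2$ and $\vec\phi^{\,2}$. The singlet and triplet masses are
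\begin{equation}
m_0^2=m_2^2+(\lambda_{23}+2\tilde\lambda_{23})F^2,\qquad m_3^2=m_2^2-\lambda_{23}F^2 .
\end{equation}
Electroweak loops make $\phi^\pm$ heavier than $\phi_3$ by about 166~MeV, so that $\phi^\pm\to\phi_3\pi^\pm$ is open~\cite{CFS}.

We now ask when a symmetry forbids the decay of one neutral scalar into the other plus SM particles. Consider an internal symmetry that acts linearly on the unitary-gauge fields, commutes with $SU(2)_L\times U(1)_Y$, and changes SM fields at most by phases.
\begin{itemize}
\item The fields $\phi_0$, $\vec\phi$ and $\vec V$ are real irreducible multiplets that differ in spin or isospin, and the mass term prevents $V$ from mixing with $W$. The symmetry therefore multiplies them by signs $\eta_0,\eta_3,\eta_V$.
\item To forbid the decay it must have $\eta_0\eta_3=-1$, so $\vec K_\mu$ is odd. Since $g_A>0$ for every $x$, Eq.~(\ref{eq:lin}) forces $\eta_V=-1$.
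\item The currents $\vec\phi\times{\cal D}_\mu\vec\phi$ and $\vec J_\mu$ are even. Hence $g_B=g_J=0$, which means $x=1$ and $\epsilon=1/2$.
\end{itemize}
Conversely, let $x=1$ and $\epsilon=1/2$, and define
\begin{equation}
X:\qquad \vec V_\mu\to-\vec V_\mu,\qquad\vec\phi\to-\vec\phi,\qquad\text{all other fields fixed}.
\end{equation}
This exchanges $W_0$ and $W_1$, so the Yang--Mills terms and the $V$ mass term are invariant. The first bracket in Eq.~(\ref{eq:kin}) is even and the second is odd. The potential is invariant, and the SM fields couple only to $W$. We conclude that \emph{a protecting symmetry of this kind exists if and only if}
\begin{equation}
x=1,\qquad\epsilon=\tfrac12 .
\label{eq:point}
\end{equation}
At this point $g_A=g$ and $M=gF$. The charges are listed in Table~\ref{tab:par}.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Fields & $Z_2$ & $X$\\ \hline
SM fields & $+$ & $+$\\
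$\phi_0$ & $-$ & $+$\\
$\phi_3,\ \phi^\pm$ & $-$ & $-$\\
$Z',\ W'^\pm$ & $+$ & $-$\\ \hline
\end{tabular}
\caption{Parities at the symmetric point, Eq.~(\ref{eq:point}).}
\label{tab:par}
\end{table}

The fermion action contains only $X$-even fields, so $X$ has no anomaly. Eq.~(\ref{eq:point}) is thus preserved by radiative corrections. The parity also forbids the mixing operator $\phi_0\,\vec\phi\cdot\Phi_1^\dagger\vec\sigma\Phi_1$, which $Z_2$ alone would allow. A linear realisation with two $SU(2)$ factors would require doubling the fermions~\cite{Abe}; the non-linear field in Eq.~(\ref{eq:nabla}) avoids this. Like the original model, ours is an effective theory. Its ultraviolet completion must respect both parities, which is a real restriction on strongly coupled completions~\cite{HillHill}.

\section{Model Constraints}
\label{sec:con}

In this section we work at the symmetric point. We take $m_0>m_3\geq0.5$~TeV, $M>m_0+m_3$ and $0\leq\lambda_{12}\leq10^{-2}$.

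\subsection{Vacuum Stability}

Let $\varphi^2=\phi_0^2+\vec\phi^{\,2}$. For $\lambda_1>0$ and $\lambda_2,\lambda_{12}\geq0$, Eq.~(\ref{eq:pot}) gives
\begin{equation}
U\geq\lambda_1\Big(\Phi_1^\dagger\Phi_1-\frac{v^2}{2}\Big)^2+\frac12\Big(m_3^2-\frac{\lambda_{12}v^2}{2}\Big)\varphi^2 .
\end{equation}
The coefficient of $\varphi^2$ is positive in our range. The electroweak vacuum with $\varphi=0$ is therefore the global tree-level minimum, and both parities are unbroken.

\subsection{Higgs Invisible Decay and Alignment}

The new particles are too heavy to appear in Higgs decays. Since $X$ forbids $W$--$W'$ and $Z$--$Z'$ mixing, the tree-level Higgs couplings and electroweak observables are those of the SM. The $\phi^\pm$ loop in $h\to\gamma\gamma$ is suppressed by $\lambda_{12}v^2/m_3^2<3\times10^{-3}$.

\subsection{Collider Constraints}

A single $W'$ or $Z'$ cannot be produced from, or decay to, SM particles alone. The resonance searches that give $m_{Z'}\gtrsim2.5$~TeV in Ref.~\cite{CLS} therefore do not apply. The relevant signal is a disappearing $\phi^\pm$ track. The limits quoted for a real scalar triplet lie between about 250 and 350~GeV~\cite{Chiang,Gaurav}, below our range.

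\section{Dark Matter Phenomenology}
\label{sec:dm}

\subsection{Choice of Dark Matter Candidate}

We first determine how much splitting the original couplings tolerate. Appendix~\ref{ap:coup} sums $Z$ and $Z'$ exchange exactly at tree level. For a chiral fermion of charge $Q_f$ and weak isospin $I_f$, the interaction is $-C_fK^3_\mu\,\bar f\gamma^\mu f$ with
\begin{equation}
C_f(q^2)=g_Ag_J\,\frac{\frac14g_2^2v^2Q_f-q^2I_f}{(m_Z^2-q^2)(m_{Z'}^2-q^2)} .
\label{eq:Cf}
\end{equation}
The isospin part cancels at $q^2=0$, as in the vector-portal mechanism of Ref.~\cite{Cai}. For $\epsilon=0$ the remainder is
\begin{equation}
C_f(0)=-\frac{e^2(1+x^2)}{2M^2}\,Q_f .
\label{eq:C0}
\end{equation}
Let $\delta=|m_0-m_3|$. The $e^+e^-$ width computed in Appendix~\ref{ap:coup} bounds the lifetime of the heavier scalar by
\begin{equation}
t_{\rm life}\lesssim8\times10^{10}\,{\rm s}\,\Big(\frac{2\,{\rm MeV}}{\delta}\Big)^5\Big(\frac{M}{5\,{\rm TeV}}\Big)^4,
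\qquad 2\,{\rm MeV}\leq\delta\ll m_Z,m_0,m_3 .
\label{eq:life}
\end{equation}
This is shorter than the age of the universe for every $M\leq200$~TeV. Two components therefore require $\delta<2$~MeV.

Such a small splitting is not radiatively stable. By Eq.~(\ref{eq:kin}) and $g_A^2-g_B^2=g^2$, a constant scalar background shifts the trace of the $V$ mass matrix by $3g_A^2\varphi^2-2g^2\vec\phi^{\,2}$. The Landau-gauge one-loop potential~\cite{CW} contains $-\frac{3}{64\pi^2}{\rm Tr}\,{\cal M}^4\ln\Lambda^2$, where ${\cal M}^2$ is the vector mass matrix and $\Lambda$ the cutoff. It follows that
\begin{equation}
m_3^2-m_0^2\supset\frac{3g^2M^2}{8\pi^2}\ln\frac{\Lambda^2}{M^2}.
\end{equation}
For $M=5$~TeV and scalars near 1.5~TeV, this shifts $\delta$ by over 100~GeV per unit of the logarithm. The degenerate scenario needs a cancellation of about one part in $10^5$.

No such cancellation is needed at the symmetric point. By Table~\ref{tab:par}, a state with the parities of $\phi_0$ that contains no $\phi_0$ must contain at least one triplet scalar and one heavy vector. Its mass is at least $m_3+M$. Likewise, a state with the parities of $\phi_3$ that contains no triplet scalar has mass at least $m_0+M$. Since $\phi_3$ is the lightest member of its triplet, \emph{both neutral scalars are absolutely stable whenever}
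\begin{equation}
|m_0-m_3|<M .
\label{eq:stable}
\end{equation}
The argument uses only the two parities, so it holds to all orders and in the presence of any further operators that respect them. The range cannot be enlarged: for $|m_0-m_3|>M$, Eq.~(\ref{eq:lin}) lets the heavier scalar emit a $Z'$.

If $M<m_0+m_3$, the lightest heavy vector is a third stable particle. We take $M>m_0+m_3$, so that $V\to\phi_0\vec\phi$ is open and there are exactly two components.

\subsection{Relic Abundance}

We take $m_0\geq2m_3$. Annihilation through the Higgs portal is negligible for $\lambda_{12}\leq10^{-2}$, and $\phi_0\phi_3$ co-annihilation into SM particles is forbidden by $X$. Two processes remain, which we evaluate at threshold, neglecting $m_W^2/m_3^2$.
\begin{itemize}
\item The triplet annihilates through $\phi_c\phi_d\to W^aW^b$. Only the contact vertex contributes, with amplitude $g^2(2\delta^{ab}\delta_{cd}-\delta^a_c\delta^b_d-\delta^a_d\delta^b_c)\,\varepsilon_1\cdot\varepsilon_2$. The squared isospin tensor sums to 36, and there are two polarisation states. Averaging over the nine initial states gives the known result~\cite{CFS}
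\begin{equation}
\sigma_3\equiv\langle\sigma v\rangle_{\rm triplet}=\frac19\cdot\frac12\cdot\frac{72g^4}{32\pi m_3^2}=\frac{g^4}{8\pi m_3^2}.
\end{equation}
\item The singlet converts through $\phi_0\phi_0\to\phi_a\phi_a$, by $t$- and $u$-channel exchange of $V^a$ and by the quartic $\lambda_2$. Put $\Delta=m_0^2-m_3^2$. Each vertex from Eq.~(\ref{eq:lin}) is $g(p+k)^\mu$, where $p$ and $k$ are the singlet and triplet momenta. Its contraction with the exchanged momentum is $\pm g\Delta$. The unitary-gauge propagator then gives, for each $a$,
\begin{equation}
{\cal A}=g^2\,\frac{s-u+\Delta^2/M^2}{M^2-t}+g^2\,\frac{s-t+\Delta^2/M^2}{M^2-u}-2\lambda_2 .
\end{equation}
At threshold $s=4m_0^2$, $t=u=-\Delta$, and the final velocity is $\sqrt\Delta/m_0$. Summing over $a$, with a factor $1/2$ for identical particles,
\begin{equation}
\sigma_c\equiv\langle\sigma v\rangle_{\rm conv}=\frac{3\sqrt\Delta}{16\pi m_0^3}\,\big(g^2{\cal F}-\lambda_2\big)^2,\qquad
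{\cal F}=\frac{4m_0^2+\Delta+\Delta^2/M^2}{M^2+\Delta}.
\label{eq:sc}
\end{equation}
\end{itemize}

The singlet freezes out first, while the triplet is in equilibrium. Its later conversions keep producing triplets, and this source must be retained. Appendix~\ref{ap:beq} solves the Boltzmann equations in the standard freeze-out approximation. The fractions $f_i=\Omega_i/\Omega_{\rm DM}$ are
\begin{equation}
f_0=\frac{\sigma_*}{\sigma_c},\qquad
f_3=\frac{\sigma_*}{\sigma_3}\,r\Big[\frac12+\frac\nu2\coth\Big(\frac\nu2\ln\frac1{1-r}\Big)\Big],
\label{eq:f}
\end{equation}
where
\begin{equation}
r=\frac{m_3}{m_0},\qquad \nu=\sqrt{1+4\sigma_3/\sigma_c},\qquad \sigma_*=1.78\times10^{-9}\ {\rm GeV}^{-2}.
\end{equation}
We use the TeV-scale value $g^2=0.40$, for which $\sigma_*/\sigma_3=(m_3/1.89\,{\rm TeV})^2$. The inequalities $\coth^2u\leq1+u^{-2}$ and $-\ln(1-r)\geq r$ give the useful bound
\begin{equation}
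f_3\leq\frac{\sigma_*}{\sigma_3}\Big[\frac r2+\sqrt{1+\frac{r^2}{4}+\frac{r^2\sigma_3}{\sigma_c}}\,\Big].
\label{eq:fb}
\end{equation}

We now set $\lambda_2=0$ and show that the gauge interactions suffice. Fix $m_0$ and $m_3$ and vary $M$.
\begin{itemize}
\item ${\cal F}$ decreases strictly to zero as $M$ grows, so $f_0$ increases without bound. The fraction $f_3$ also increases, because $\nu$ does and $u\coth u$ is increasing.
\item At $M=\frac32m_0$, put $d=\Delta/m_0^2\geq\frac34$. Then
\begin{equation}
{\cal F}-\frac53=\frac{(2d/3-1/2)^2}{9/4+d}\geq0,\qquad\text{so}\qquad \sigma_c\geq\frac{25\sqrt3\,g^4}{96\pi m_0^2}.
\end{equation}
This gives $f_0\leq(m_0/3.59\,{\rm TeV})^2$ and $r^2\sigma_3/\sigma_c\leq12/(25\sqrt3)$. With $r\leq\frac12$, Eq.~(\ref{eq:fb}) gives $f_3\leq(m_3/1.59\,{\rm TeV})^2$.
\end{itemize}
Hence $f_0+f_3<1$ at $M=\frac32m_0$ throughout the region
\begin{equation}
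0.5\,{\rm TeV}\leq m_3\leq1\,{\rm TeV},\qquad m_0\geq2m_3,\qquad
\Big(\frac{m_0}{3.5\,{\rm TeV}}\Big)^2+\Big(\frac{m_3}{1.5\,{\rm TeV}}\Big)^2\leq1 .
\label{eq:region}
\end{equation}
By continuity and monotonicity, \emph{for every pair of masses in this region exactly one $M>\frac32m_0$ gives the observed abundance.} This value satisfies Eq.~(\ref{eq:stable}) and $M>m_0+m_3$.

Table~\ref{tab:bm} lists four solutions, obtained by substitution in Eqs.~(\ref{eq:sc}) and (\ref{eq:f}). Point D lies outside the region, which shows that Eq.~(\ref{eq:region}) is sufficient but not necessary.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
 & $m_3$ & $m_0$ & $M$ & ${\cal F}$ & $\sigma_c$ [$10^{-9}$ GeV$^{-2}$] & $f_0$ & $f_3$ & $f_3\sigma^{\rm SI}_3$ [cm$^2$]\\ \hline
A & 0.6 & 1.5 & 3.65 & 0.734 & 2.09 & 0.85 & 0.15 & $3.5\times10^{-48}$\\
B & 0.6 & 2.5 & 4.68 & 1.168 & 2.02 & 0.88 & 0.12 & $2.7\times10^{-48}$\\
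C & 1.0 & 2.0 & 3.75 & 1.151 & 2.74 & 0.65 & 0.35 & $8.0\times10^{-48}$\\
D & 0.6 & 4.0 & 5.64 & 1.840 & 2.00 & 0.89 & 0.11 & $2.5\times10^{-48}$\\ \hline
\end{tabular}
\caption{Benchmarks with $f_0+f_3=1$ and $\lambda_2=\lambda_{12}=0$. Masses are in TeV.}
\label{tab:bm}
\end{table}

These numbers are leading-order values. They omit velocity corrections and the Sommerfeld effect, which acts on $\sigma_3$; the singlet feels no long-range force. The value of $M$ is not very sensitive to such corrections. In the region above $|d\ln\sigma_c/d\ln M|\geq4M^2/(M^2+\Delta)>2.7$, so a 20\% change in the required $\sigma_c$ moves $M$ by at most about 8\%. A small $\lambda_2>0$ lowers $M$ according to Eq.~(\ref{eq:sc}).

\subsection{Direct Detection Constraints}

For masses above a few hundred GeV, the published LUX-ZEPLIN (LZ) curve~\cite{LZ} is approximately
\begin{equation}
\sigma_{\rm LZ}(m)\simeq3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV}).
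\end{equation}

Consider first the degenerate scenario with the original couplings and common mass $m$. By Eq.~(\ref{eq:C0}), the transition $\phi_0\leftrightarrow\phi_3$ couples only to protons, with $\sigma_p=m_p^2C_p^2/\pi$. For $x\ll1$ the equivalent cross section per nucleon in xenon is
\begin{equation}
(Z/A)^2\sigma_p\simeq6\times10^{-47}\,{\rm cm}^2\,(5\,{\rm TeV}/M)^4 .
\end{equation}
If the bidoublet is all of the DM, this requires $M\gtrsim6\,{\rm TeV}\,({\rm TeV}/m)^{1/4}$.

At the symmetric point $X$ forbids this transition to all orders, and the bound on $M$ disappears. Two elastic contributions remain, apart from loops suppressed by the heavy vector mass.
\begin{itemize}
\item Higgs exchange gives, for either scalar~\cite{Cline},
\begin{equation}
\sigma_h=\frac{\lambda_{12}^2f_N^2m_N^4}{4\pi m_h^4m_i^2}\simeq8.9\times10^{-49}\,{\rm cm}^2\Big(\frac{\lambda_{12}}{10^{-2}}\Big)^2\Big(\frac{\rm TeV}{m_i}\Big)^2,\qquad f_N=0.3 .
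\end{equation}
\item The triplet also scatters through $W$ loops. For $m_3\gg m_W$ this cross section is independent of the DM spin and mass~\cite{HillSolon}. We use the value $\sigma_W\simeq2.3\times10^{-47}\,{\rm cm}^2$ of Ref.~\cite{HIN}.
\end{itemize}
Even with constructive interference, $\sigma_3^{\rm SI}\leq(\sqrt{\sigma_W}+\sqrt{\sigma_h})^2\leq4.5\times10^{-47}\,{\rm cm}^2$ for $m_3\geq0.5$~TeV.

It remains to bound $f_3$ on the solutions found above. There $f_0\leq1$, so $\sigma_c\geq\sigma_*$. With $\mu=m_3/{\rm TeV}\leq1$ and $r\leq\frac12$, Eq.~(\ref{eq:fb}) gives
\begin{equation}
f_3\leq\frac{\mu}{3.57}\Big[\frac\mu4+\sqrt{\frac{17}{16}\mu^2+0.90}\,\Big]\leq0.47\,\mu .
\end{equation}
Both components have essentially the same recoil spectrum, so their rates add. Using $m_0\geq1$~TeV, the total relative to the limit is
\begin{equation}
\frac{f_3\sigma_3^{\rm SI}}{\sigma_{\rm LZ}(m_3)}+\frac{f_0\sigma_0^{\rm SI}}{\sigma_{\rm LZ}(m_0)}\leq\frac{0.47\times4.5}{3}+0.03<0.75 .
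\end{equation}
With these inputs, \emph{the whole region of Eq.~(\ref{eq:region}) lies below the LZ limit.} The benchmarks are below it by factors of about 4 to 7, so an order of magnitude in sensitivity would test them.

We have not carried out a gamma-ray analysis. Singlet pairs convert into triplets, whose decay products are soft. The hard signal comes from $\phi_3\phi_3\to W^+W^-$ and is weighted by $f_3^2$. For the benchmarks, $f_3^2g^4/(4\pi m_3^2)$ is $(0.5\text{--}2)\times10^{-26}\,{\rm cm^3/s}$ before Sommerfeld enhancement.

\section{Conclusion}
\label{sec:end}

We have shown that the scalar bidoublet gives two-component DM without a mass degeneracy. With the original couplings the splitting must be tuned below 2~MeV. Equal $SU(2)$ couplings, with the SM doublets coupled to the mean of the two gauge fields, are the only choice in the family considered here that has a protecting parity. Both scalars are then exactly stable for $|m_0-m_3|<M$.

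This choice gives up the regime $x\ll1$ and the $Z'$ co-annihilation of Ref.~\cite{CLS}. The heavy vectors instead convert singlets into triplets with the known weak coupling. At leading order this produces the observed abundance throughout Eq.~(\ref{eq:region}), with no scalar portal and no $Z'$ signal in nuclear scattering. The scenario predicts a triplet that leaves disappearing tracks, and a nuclear recoil rate within reach of larger xenon exposures. Its gamma-ray lines and its ultraviolet completion remain to be studied.

\appendix

\section{Perturbativity}
\label{ap:per}

At the symmetric point $g_0=g_1=\sqrt2g\simeq0.9$. The heavy vectors are narrow, with $\Gamma_V/M\leq g^2/(48\pi)<0.3\%$.

The isospin-zero $s$-wave amplitude for longitudinal $V$ scattering has the standard sigma-model form $a_0=s/(16\pi F^2)$. The condition $|a_0|\leq\frac12$ gives $\sqrt s\leq\sqrt{8\pi}F\simeq8M$.

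Eq.~(\ref{eq:nabla}) does not lower this scale. Set $\Sigma=\xi^2=e^{i\vec\pi\cdot\vec\sigma/F}$ and rescale $\psi\to\xi\psi$. For $\epsilon=\frac12$ the leading Goldstone coupling is $-\vec J^{\mu}\cdot(\vec\pi\times\partial_\mu\vec\pi)/(2F^2)$. It gives a $J=1$ amplitude $s/(96\sqrt2\pi F^2)$ for each Weyl fermion. The 24 left-handed fermions add in quadrature to $s/(87F^2)$, which is smaller than $a_0$.

Freeze-out takes place at $\sqrt s\simeq2m_0<1.5M$, well below the cutoff. As in Ref.~\cite{CLS}, we set to zero any further operators that the symmetries allow. They could change the cross sections, but not Eq.~(\ref{eq:stable}).

\section{Couplings}
\label{ap:coup}

Let $\kappa=v^2/4$. In the basis $(W^3,B,V^3)$, with unit vectors $e_W,e_B,e_V$, the neutral mass matrix is
\begin{equation}
{\cal M}_N^2=M^2e_Ve_V^T+\kappa\,nn^T,\qquad n=(g,-g_2,g_J)^T .
\end{equation}
The current $K^3_\mu$ couples along $g_Ae_V$, and a fermion couples along $I_fn+Q_fg_2e_B$. Define $b=({\cal M}_N^2-q^2)^{-1}e_V$ and $w=n\cdot b$. The three components of the defining equation give
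\begin{equation}
b_W=\frac{\kappa gw}{q^2},\qquad b_B=-\frac{\kappa g_2w}{q^2},\qquad b_V=\frac{1-\kappa g_Jw}{M^2-q^2}.
\end{equation}
Substituting in $w=n\cdot b$,
\begin{equation}
w\,\Big\{\big[q^2-\kappa(g^2+g_2^2)\big](M^2-q^2)+\kappa g_J^2q^2\Big\}=g_Jq^2 .
\end{equation}
The braces equal $-(q^2-m_Z^2)(q^2-m_{Z'}^2)$, and their constant term shows that $m_Z^2m_{Z'}^2=\kappa(g^2+g_2^2)M^2$. Then $C_f=g_A(I_fw+Q_fg_2b_B)$ is Eq.~(\ref{eq:Cf}). Setting $q^2=0$ and $g_Ag_J=-g^2(1+x^2)/2$ gives Eq.~(\ref{eq:C0}). The longitudinal parts of the propagators do not contribute, because $w(0)=0$ and the electromagnetic current is conserved.

For $\delta\ll m_Z,m_0,m_3$ the scalars are static and couple to the electron charge density with strength $C_e(0)$. The golden rule gives
\begin{equation}
\Gamma_{e^+e^-}=\frac{C_e^2}{\pi^2}\int dk\,k^4\,\frac{\beta(3-\beta^2)}{24\pi},\qquad\beta^2=1-\frac{4m_e^2}{\delta^2-k^2},
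\end{equation}
where $k$ is the momentum of the pair. For $\delta\geq2$~MeV and $k\leq0.7\delta$ we have $\beta(3-\beta^2)/2>0.87$. Keeping only this range,
\begin{equation}
\Gamma_{e^+e^-}>0.14\,\frac{C_e^2\delta^5}{60\pi^3}.
\end{equation}
Together with $|C_e|\geq e^2/(2M^2)$, this is Eq.~(\ref{eq:life}).

\section{Boltzmann Equations}
\label{ap:beq}

Let $Y_0$ be the singlet yield and $Y_3$ the total yield of the three triplet states, which weak interactions keep equally populated. Heavy vectors can be omitted. At singlet freeze-out their relative density is $9(M/m_0)^{3/2}e^{-(M-m_0)/T}$, which is below $10^{-3}$ for $M\geq1.4m_0$. Scattering on the far more numerous triplets keeps the singlet in kinetic equilibrium at that time.

With $\zeta=0.264\sqrt{g_*}M_{\rm Pl}$ and $\rho=Y_0^{\rm eq}/Y_3^{\rm eq}$, the equations are~\cite{BP}
\begin{align}
\frac{dY_0}{dT}&=\zeta\sigma_c\big(Y_0^2-\rho^2Y_3^2\big),\\
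\frac{dY_3}{dT}&=\zeta\sigma_3\big(Y_3^2-(Y_3^{\rm eq})^2\big)-\zeta\sigma_c\big(Y_0^2-\rho^2Y_3^2\big).
\end{align}
We use the standard approximation~\cite{KT}. Each species follows equilibrium down to $T_i=m_i/z_f$. Below $T_i$ the inverse reactions are dropped, as is $1/Y_i(T_i)$ in comparison with its final value. For a species with $N$ states,
\begin{equation}
z_f+\tfrac12\ln z_f=\ln\big(0.038\,NM_{\rm Pl}\,m\,\sigma/\sqrt{g_*}\big).
\end{equation}
This gives $23<z_f<27$ for our solutions. We take $z_f=25$ and $g_*=100$ for both species.

Since $m_0\geq2m_3$, the triplet is in equilibrium at $T_0$. In terms of $\tau=\zeta(T_0-T)$, the singlet yield below $T_0$ is $Y_0=1/(\sigma_c\tau)$. Below $T_3$ the triplet obeys
\begin{equation}
\frac{dY_3}{d\tau}=-\sigma_3Y_3^2+\frac1{\sigma_c\tau^2}.
\end{equation}
The substitution $Y_3=y/(\sigma_3\tau)$ turns this into
\begin{equation}
\frac{dy}{d\ln\tau}=\frac{\nu^2}{4}-\Big(y-\frac12\Big)^2 .
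\end{equation}
The solution with $1/Y_3=0$ at $\tau_3=\zeta(T_0-T_3)$ is
\begin{equation}
y=\frac12+\frac\nu2\coth\Big(\frac\nu2\ln\frac{\tau}{\tau_3}\Big).
\end{equation}
At $T=0$ we have $\tau=\zeta T_0$ and $\tau/\tau_3=1/(1-r)$. Using $\Omega_ih^2=2.744\times10^8\,m_iY_i/{\rm GeV}$ gives Eq.~(\ref{eq:f}), with $\sigma_*=2.744\times10^8\,{\rm GeV}^{-1}z_f/(0.12\,\zeta)$.

For $r\nu\ll1$ the solution reduces to ordinary freeze-out, $Y_3=1/(\zeta\sigma_3T_3)$. For $r\nu\gg1$ it gives $Y_3=Y_0\sqrt{\sigma_c/\sigma_3}$. These are the two limits of Ref.~\cite{Kamada}, and our benchmarks lie between them.

\end{document}
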